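\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\xhdr}[1]{\vspace{6pt}\noindent{\bf #1.}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\WEL}{\overline{\mathrm{WEL}}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\GEN}{\mathrm{GEN}}
\newcommand{\lo}{\underline{v}}
\newcommand{\hi}{\bar{v}}
\newcommand{\secmax}{\operatorname{secmax}}

\title{The Price of Private Private Information\\ in Second-Price Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
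\maketitle

\begin{abstract}
A seller who informs bidders privately may be required to keep their signals independent. Liu, Tang, Wang, and Zhang (2026) proved that in a second-price auction with a symmetric prior, such a seller can still extract the full surplus. We remove the symmetry assumption. We first give a necessary and sufficient condition for a full-support prior to allow revenue arbitrarily close to the maximum welfare. Exact extraction is possible for every full-support prior with two bidders, and near every nondegenerate symmetric prior. With three or more bidders, even approximate extraction fails on an open set of priors. We then determine the worst-case loss. For every prior, the optimal revenue from independent signals is at least half of that from correlated signals. For a full-support prior with values in $[0,1]$ and maximum welfare $w$, it is at least $1-\sqrt{1-w}$. Both bounds are best possible. Finally, under full support, these guarantees can be approached in the \emph{unique} undominated equilibrium. So can full extraction, if the prior is symmetric or there are two bidders.
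\end{abstract}

\section{Introduction}

Correlation in bidders' information is the classical route to full surplus extraction \citep{CM88,MR92}. It is therefore natural to expect bidders to keep some rent when their signals are independent, or \emph{private private} in the terminology of \citet{HST26}. \citet{LTWZ26} showed that this expectation is wrong for the second-price auction. If the prior is symmetric and the highest value is not constant, some private private information structure has an efficient equilibrium whose revenue equals the maximum welfare. At an arbitrarily small cost, the equilibrium can be made strict.

Their construction pools all bids near one number, the expected value of the efficient winner. Symmetry makes this number the same whoever wins. When bidders differ, the seller must charge different winners different prices, although each price is set by rivals whose signals are independent of the winner's. Can she still extract the surplus? If not, how much does independence cost her? And must she rely on bidders to choose her favorite equilibrium?

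Our first results describe when extraction survives. For full-support priors we give an exact criterion for approximate extraction, which involves only the identity and the value of the efficient winner (Theorem~\ref{thm:criterion}). We supplement it with explicit conditions. Order the bidders by their expected value conditional on being the efficient winner, and set aside the lowest. Exact extraction is possible if the remaining conditional means are close, relative to the dispersion of the winner's value (Theorem~\ref{thm:exact}). Even approximate extraction is impossible if they are far apart on the same scale (Theorem~\ref{thm:fail}). Thus, under full support, the theorem of \citet{LTWZ26} needs no symmetry with two bidders, while its unrestricted extension is false for every larger number of bidders.

We next find the worst-case cost of independence, which is exactly a factor of two (Theorems~\ref{thm:lower} and~\ref{thm:tight}). The seller secures half of the correlated optimum by charging an almost constant price, and by allocating low-value states to bidders who can afford to absorb them. She can do no better when one bidder with a rare high value faces many small bidders. Charging that bidder a high price requires some rival to bid high. By independence, this rival also bids high when the large bidder does not, and then pays more than she can afford.

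Finally, we strengthen strictness to uniqueness (Theorem~\ref{thm:unique}). The seller occasionally sends a signal that gives its recipient a private value. Weak dominance determines the bids of these rare types, and two inductions determine all other bids. The signals remain independent.

\subsection{Related Work}

The closest work is \citet{LTWZ26}, whose model we use. Theorem~\ref{thm:exact} generalizes the extraction statement of their Theorem~3.1, and Theorem~\ref{thm:unique} strengthens their Theorem~3.2 for full-support priors. We borrow their idea of selecting an efficient winner and coupling her posterior mean to the price. \citet{BBX18} obtain almost full extraction in the worst equilibrium, under conditions on the prior, using private signals that need not be independent. \citet{BHMSW22} study symmetric bidders whose signals depend only on their own values. \citet{K20} lets the seller design the mechanism as well as the information. Our upper bounds use a single family of deviations, in the spirit of the uniform upward deviations of \citet{BBM17}.

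Several tools come from elsewhere. Our representation of independent bids is the competing-risks construction of \citet{T75}. \citet{K13} studies the joint law of winner and price under independent bids for the purpose of identification. The benchmark $t^*$ of Section~\ref{sec:guarantee} is a quasiconcave envelope, as in the cheap-talk model of \citet{LR20}, and we use their securability argument in proving Theorem~\ref{thm:unique}. Our bound on $t^*$ parallels the prophet inequalities of \citet{SC84} and \citet{H83}; the curve $w=2t-t^2$ also appears in the latter. Iterated dominance in second-price auctions goes back to \citet{HL85}, and \citet{AABG20} select equilibria by adding a rare random bidder. In our construction the perturbation is part of the information structure and must be consistent with the given prior.

\section{Preliminary}

There are $N\ge2$ bidders. Values lie in a finite set $V\subset[0,1]$ with extreme points $\lo<\hi$. The prior $\lambda$ on $V^N$ is arbitrary. It has \emph{full support} if every profile has positive probability. The maximum welfare is $\WEL=\E[\max_i v_i]$.

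An information structure is a joint law of $v\sim\lambda$ and signals $s=(s_1,\dots,s_N)$. It is \emph{private private} if the signals are mutually independent. Bidder $i$ sees only her \emph{type} $s_i$ and submits a bid $b_i\in[0,\hi]$, randomizing independently of the others if she mixes. The highest bid wins, with ties broken uniformly. We write $I$ for the winner, $P=\secmax(b)$ for the price (the second-highest bid), $y_i=\max_{j\ne i}b_j$, and $x_i(s)=\E[v_i\mid s]$. For an event $A$, $\E[X;A]$ means $\E[X\one_A]$.

As in \citet{LTWZ26}, an \emph{equilibrium} is a Bayes Nash equilibrium with no \emph{overbidding}: no type bids above the highest value in the support of her posterior. Lowering a bid to that value never hurts, so it is immaterial whether deviations obey this restriction. An equilibrium is \emph{efficient} if $\E[v_I]=\WEL$, and \emph{strict} if every type has a unique best response. Let $\PP(\lambda)$ be the supremum of the revenue $\E[P]$ over private private structures and their equilibria. Let $\GEN(\lambda)$ be the supremum over all information structures.

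A pure strategy profile admits no profitable deviation if, almost surely and for every $i$,
\begin{equation}\label{eq:test}
x_i(s)\ge y_i\ \text{ when } b_i\ge y_i,\qquad\text{and}\qquad x_i(s)\le y_i\ \text{ when } b_i\le y_i .
\end{equation}
Indeed, each bid is then optimal even given the whole signal profile.

\begin{definition}[Split]
A \emph{split} is a decomposition $\lambda=\sum_i p_i\lambda_i$, where $p$ is a probability vector and each $\lambda_i$ is a distribution on $V^N$. When $p_i>0$, write $\E_i$ for expectation under $\lambda_i$, and put
\[
m_i=\E_i[v_i],\qquad d_i=\E_i[(v_i-m_i)^+]=\E_i[(m_i-v_i)^+].
\]
The split is \emph{efficient} if $v_i=\max_jv_j$ almost surely under each such $\lambda_i$.
\end{definition}

One can read $\lambda_i$ as the law of values given that $i$ is selected. The \emph{uniform split} selects a highest-value bidder uniformly at random. For a symmetric prior it has $p_i=1/N$, and $v_i$ has under $\lambda_i$ the prior law of $\max_jv_j$. Hence all $m_i$ equal $\WEL$, and $d_i>0$ unless $\max_jv_j$ is constant.

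A bounded random variable $X$ is a \emph{mean-preserving contraction} of $Z$ if $\E X=\E Z$ and $\E(X-z)^+\le\E(Z-z)^+$ for all $z$. By the theorem of \citet{S65}, this holds if and only if they can be coupled with $\E[Z\mid X]=X$.

\section{Full Surplus Extraction}\label{sec:full}

We begin with a criterion that contains no incentive constraints. A \emph{rank profile} is a vector $U$ of independent $[0,1]$-valued random variables whose maximum is almost surely attained once.

\begin{definition}[Priceable split]
An efficient split is \emph{priceable} if there are a rank profile $U$ and a nondecreasing $\beta:[0,1]\to[0,1]$ with the following properties, where $I=\arg\max_iU_i$ and $P=\beta(\secmax U)$. First, $\Pr[I=i]=p_i$ for all $i$. Second, whenever $p_i>0$, the law of $P$ given $I=i$ is a mean-preserving contraction of the law of $v_i$ under $\lambda_i$.
\end{definition}

\begin{theorem}\label{thm:criterion}
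If $\PP(\lambda)=\WEL$, then $\lambda$ has a priceable efficient split. If $\lambda$ has full support, the converse also holds.
\end{theorem}

The next two results make the criterion explicit, and the first gives exact extraction.

\begin{theorem}\label{thm:exact}
Take an efficient split with all $p_i>0$ and $d:=\min_id_i>0$. Label the bidders so that $m_1\le\dots\le m_N$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $m_N-m_1\le(1-\max_ip_i)\,d/60$;
\item[(b)] $m_N-m_2\le\bigl(1-\max_{i\ne j}(p_i+p_j)\bigr)\,d/200$, and every $\lambda_i$ gives positive probability to $(\hi,\dots,\hi)$.
\end{enumerate}
Then some private private structure has an efficient equilibrium with revenue exactly $\WEL$.
\end{theorem}

The setting of \citet[Theorem~3.1]{LTWZ26} is a case of (a) with left side zero. By continuity of the uniform split, (a) holds on a neighborhood of each of their priors. When $N=2$, the inequality in (b) reads $0\le0$, so the uniform split of \emph{every} full-support prior qualifies.

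\begin{theorem}\label{thm:fail}
Every priceable split satisfies
\begin{equation}\label{eq:necessary}
m_k-\max\{m_i,m_j\}\le\frac{4\max\{d_i,d_j,d_k\}}{p_ip_j}
\end{equation}
for all distinct $i,j,k$ with $p_i,p_j,p_k>0$. For each $N\ge3$ and $V=\{0,\frac13,\frac23,1\}$, there is an open set of priors on which $\PP(\lambda)<\WEL$. It contains full-support priors with independent values.
\end{theorem}

For $N\ge3$, taking $(i,j,k)=(1,2,N)$ in \eqref{eq:necessary} bounds the same gap $m_N-m_2$ that appears in Theorem~\ref{thm:exact}(b). If the $p_i$ are bounded below and the $d_i$ are comparable, the two bounds agree up to a constant factor.

\subsection{An Illustrative Example}\label{sec:example}

With two bidders, one bit of information is enough. Take an efficient split with $m_1<m_2<\hi$ in which both $\lambda_1$ and $\lambda_2$ give positive probability to $(\hi,\hi)$. Tell bidder~2 who is selected, and tell bidder~1 nothing. These signals are independent. Bidder~1 bids $m_2$. Bidder~2 bids $\hi$ if she is selected and $m_1$ otherwise.

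The selected bidder $i$ wins and pays $m_i$, her posterior mean. The loser's posterior mean is at most $m_i$, which is below the winning bid. So \eqref{eq:test} holds. Every type considers the value $\hi$ possible, so nobody overbids. Revenue is $p_1m_1+p_2m_2=\WEL$.

For instance, let the values be independent Bernoulli variables with means $1/2$ and $3/4$. The uniform split has $p=(3/8,5/8)$ and $m=(5/6,9/10)$, and revenue is $7/8$.

\subsection{Towards the Characterization}

Necessity in Theorem~\ref{thm:criterion} rests on the fact that no bidder gains by capping her bids.

\begin{lemma}\label{lem:cap}
In every equilibrium of every information structure, for all $i$ and $z\ge0$,
\[
\E[(P-z)^+;I=i]\le\E[(v_i-z)^+;I=i].
\]
\end{lemma}

The case $z=0$ says that each bidder's surplus is nonnegative. As these surpluses vanish, the lemma becomes the contraction property. For sufficiency, Strassen's theorem matches the winner's posterior mean to the price, and full support leaves enough slack to remove ties and overbidding. The omitted proofs of this section are in Appendix~\ref{app:full}.

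\xhdr{The criterion is finite}
Clip $\beta$ to $[\lo,\hi]$, which leaves $P$ unchanged almost surely. The map $z\mapsto\E_i(v_i-z)^+$ is affine between consecutive points of $V$, while the corresponding map for $P$ is convex. So it suffices to check the contraction inequalities at $z\in V$, with equality at $\lo$. Only $N(|V|+1)$ expectations then matter: $\Pr[I=i]$ and $\E[(P-z)^+;I=i]$, where $I=i$ means that $U_i$ is the strict maximum. Applying Carath\'eodory's theorem to one bidder at a time, we may assume that each rank takes at most $N(|V|+1)+1$ values. Priceability is thus a finite union of polynomial feasibility problems.

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Put $b_l=\beta(U_l)$. For every $z$ we claim that
\begin{equation}\label{eq:three}
\Pr[I=k,P\le z]\ \ge\ \Pr[I=i,P\le z]\cdot\Pr[I=j,P\le z]\cdot\Pr[I=k,P>z].
\end{equation}
The three events on the right imply, respectively, $b_j\le z$, $\max_{l\ne j,k}b_l\le z$, and $b_k>z$. These last three events are independent, and together they imply the event on the left.

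Suppose the left side $\Delta$ of \eqref{eq:necessary} is positive. Set $z=m_k-\Delta/2$ and $r=2\max\{d_i,d_j,d_k\}/\Delta$. The contraction property bounds both $\E[(P-m_l)^+\mid I=l]$ and $\E[(m_l-P)^+\mid I=l]$ by $d_l$. By Markov's inequality, each of $\Pr[P>z\mid I=i]$, $\Pr[P>z\mid I=j]$ and $\Pr[P\le z\mid I=k]$ is at most $r$. If $r<p_ip_j/2\le1/8$, then \eqref{eq:three} gives $r\ge p_ip_j(7/8)^3>p_ip_j/2$, a contradiction. Hence $r\ge p_ip_j/2$, which is \eqref{eq:necessary}.

Now let $v_1=1/3$, let $v_2\in\{0,2/3\}$ and $v_3\in\{0,1\}$ be independent and uniform, and let all other values be zero. The highest-value bidder is always unique. The efficient split has $(p_1,p_2,p_3)=(1/4,1/4,1/2)$, $(m_1,m_2,m_3)=(1/3,2/3,1)$ and $d_1=d_2=d_3=0$. In every efficient split of a nearby prior these nine numbers are nearly the same, so \eqref{eq:necessary} fails. Theorem~\ref{thm:criterion} completes the proof.
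\end{proof}

\subsection{Towards Exact Extraction}

The main step is to give different winners prescribed average prices while keeping all bids in a short interval. Write $Y_i=\max_{j\ne i}U_j$.

\begin{lemma}[Price matching]\label{lem:match}
Let $p$ be a positive probability vector. Let $A$ be $\{1,\dots,N\}$ or $\{2,\dots,N\}$, with $|A|\ge2$, and put $q_A=\sum_{i\in A}p_i-\max_{i\in A}p_i$. Let $L>0$, let the numbers $(m_i)_{i\in A}$ differ by at most $q_AL/60$, and put $a=\min_{i\in A}m_i-q_AL/36$.

There are a rank profile with $\Pr[I=i]=p_i$ for all $i$, and a strictly increasing $\beta:(0,1]\to(a,\infty)$, such that
\[
\E[\beta(Y_i)\mid I=i]=m_i\quad\text{and}\quad|\beta(u)-m_i|\le L\qquad(i\in A,\ 0<u\le1).
\]
If $1\in A$, all ranks are almost surely positive and each positive rank wins with positive probability. If $1\notin A$, then $U_1>0$ almost surely, and bidder~1 wins exactly when all other ranks are zero.
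\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
In case (a), apply Lemma~\ref{lem:match} to all bidders with $L=d$. Bidder $i$ observes $U_i$ and bids $\beta(U_i)$. Let $\pi_i=\lambda_i(v_i>m_i)\in(0,1)$. Given ranks with winner $i$ and price $P$, draw $v$ with probability
\begin{equation}\label{eq:tilt}
\lambda_i(v)\left[1+\frac{P-m_i}{d_i}\bigl(\one\{v_i>m_i\}-\pi_i\bigr)\right].
\end{equation}
The bracket is positive because $|P-m_i|\le d_i$. The probabilities sum to one, and they give $v_i$ mean $P$. Since $\E[P\mid I=i]=m_i$, averaging \eqref{eq:tilt} returns $\lambda_i$. Hence $v\sim\lambda$ and the allocation is efficient. The winner's posterior mean is $P$ and each loser's is at most $P$, so \eqref{eq:test} holds and revenue is $\WEL$.

Bidder $i$'s bids lie in $[m_i-d_i,m_i+d_i]$, which is inside the convex hull of the support of $v_i$ under $\lambda_i$. Each type wins with positive probability, and \eqref{eq:tilt} has the same support as $\lambda_i$. So bids are feasible and nobody overbids.

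In case (b), put $q=1-\max_{i\ne j}(p_i+p_j)$. If $m_N-m_1\le qd/60$, then (a) applies. Otherwise $m_2-m_1>qd/60-qd/200\ge qd/120$. If $N=2$, use Section~\ref{sec:example}, noting that $d_2>0$ gives $m_2<\hi$. If $N\ge3$, take $A=\{2,\dots,N\}$. Then $q_A\ge q>0$, and Lemma~\ref{lem:match} applies with $L=3qd/(10q_A)\le d$. It gives $a=m_2-qd/120>m_1$, so setting $\beta(0)=m_1$ keeps $\beta$ strictly increasing. Bidder~1 pays $m_1$ whenever she wins. Use \eqref{eq:tilt} as before. All bids lie in $[0,\hi]$ and every posterior contains $(\hi,\dots,\hi)$, so again nobody overbids.
\end{proof}

\section{The Optimal Revenue Guarantee}\label{sec:guarantee}

We now bound the loss when extraction fails. Let $\kappa$ be the second largest of the numbers $\max\{v_i:\lambda(v)>0\}$, $i=1,\dots,N$. No overbidding forces $P\le\kappa$, and $\kappa=\hi$ under full support. Define
\[
t^*=\max_{\text{splits}}\ \min_{i:\,p_i>0}m_i ,
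\]
where the splits need not be efficient. The maximum is attained, since the constraints $p_i\E_i[v_i-t]\ge0$ are closed in $t$ and the measures $p_i\lambda_i$. For symmetric priors, $t^*=\WEL$.

\begin{theorem}\label{thm:lower}
For every prior,
\[
\min\{t^*,\kappa\}\le\PP(\lambda)\le\GEN(\lambda)\le\min\{\WEL,\kappa\}
\qquad\text{and}\qquad t^*\ge1-\sqrt{1-\WEL}\ge\frac{\WEL}{2}.
\]
In particular, $\PP(\lambda)\ge\GEN(\lambda)/2$. Under full support, $\GEN(\lambda)=\WEL$ and $\PP(\lambda)\ge1-\sqrt{1-\WEL}$.
\end{theorem}

\begin{theorem}\label{thm:tight}
For every $w\in(0,1)$ and $\eps>0$, there are $N$, a three-point set $V$, and a full-support prior with independent values such that
\[
|\WEL-w|<\eps\qquad\text{and}\qquad\PP(\lambda)\le1-\sqrt{1-w}+\eps .
\]
\end{theorem}

Since $(1-\sqrt{1-w})/w\to1/2$ as $w\to0$, the two theorems give
\[
\inf_{N,V,\lambda}\ \frac{\PP(\lambda)}{\GEN(\lambda)}=\frac12 ,
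\]
where the infimum is over priors with $\GEN(\lambda)>0$.

The lower bound gives bidder $i$ a rank with distribution function $u^{p_i}$. The identity of the winner is then independent of the winning rank, so a losing bidder cannot single out favorable states by bidding more. The upper bound uses only Lemma~\ref{lem:cap} and independence of bids. It therefore covers all signal spaces, mixed strategies, and inefficient equilibria. Both proofs are in Appendix~\ref{app:guarantee}.

\section{Approximate Maximum Revenue with a Unique BNE}\label{sec:unique}

A bid is \emph{weakly dominated} for a type if another bid does at least as well against every profile of rival strategies, and better against some profile. An equilibrium is \emph{undominated} if such bids are used with probability zero. Uniqueness is understood up to null sets of types, and among mixed as well as pure profiles.

\begin{theorem}\label{thm:unique}
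Let $\lambda$ have full support and let $\eps>0$. There is a private private structure with exactly one undominated equilibrium. This equilibrium is strict and has revenue at least $t^*-\eps\ge1-\sqrt{1-\WEL}-\eps$.

If $\lambda$ is symmetric or $N=2$, the structure can instead be chosen so that this equilibrium is efficient and has revenue at least $\WEL-\eps$.
\end{theorem}

Theorem~3.2 of \citet{LTWZ26} gives a strict equilibrium but does not exclude other equilibria with low revenue. The loss $\eps$ cannot be removed from a strict equilibrium, because a type with zero surplus does as well by bidding zero. Some support condition is also needed, even for symmetric priors.

\begin{proposition}\label{prop:support}
Let $N=2$. Suppose that exactly one bidder has a positive value in each state, and that this value is at least $1/2$. Every private private structure with an efficient strict equilibrium also has an undominated equilibrium with revenue at most $1/3$.
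\end{proposition}

We derive Theorem~\ref{thm:unique} from two lemmas. The first turns a split into an information structure in which, apart from rare private-value types, each bidder has at most two signals. The second supplies a suitable split. Their proofs, and that of Proposition~\ref{prop:support}, are in Appendix~\ref{app:unique}.

\begin{lemma}\label{lem:ladder}
Take a split with all $p_k>0$, in which $\lambda_k$ gives positive probability to every $v\in\{\lo,\hi\}^N$ with $v_k=\max_jv_j$. Let $\lo<h_0<h_1<\dots<h_N<\hi$. Put $\ell_1=h_1$, and $\ell_j=h_0$ for $j\ge2$. Suppose that
\begin{equation}\label{eq:ladder}
\E_k[v_k]>h_{k-1}\qquad\text{and}\qquad\E_k[v_j]<\ell_j\qquad\text{for all }k\text{ and }j\ne k .
\end{equation}
For every $\eps>0$, some private private structure has a unique undominated equilibrium, which is strict and has revenue at least $p_1h_0+(1-p_1)h_1-\eps$. The equilibrium is efficient if the split is.
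\end{lemma}

\begin{lemma}\label{lem:secure}
Let $\lambda$ have full support. For every $t<t^*$ sufficiently close to $t^*$, there is a split with all $p_k>0$ such that each $\lambda_k$ gives positive probability to all profiles in $\{\lo,\hi\}^N$, and $\E_k[v_k]=t>\E_k[v_j]$ for $j\ne k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For the first claim, take the split of Lemma~\ref{lem:secure}, choose all of $h_0,\dots,h_N$ just below $t$, and apply Lemma~\ref{lem:ladder}.

For the second claim, use the uniform split. Full support gives the support condition of Lemma~\ref{lem:ladder}, together with $\lo<m_k<\hi$ and $\E_k[v_j]<m_k$ for $j\ne k$. If $\lambda$ is symmetric, choose all levels just below $\WEL$. If $N=2$, label the bidders so that $m_1\le m_2$. Choose $h_0<h_1$ just below $m_1$ and $m_2$, respectively, and any $h_2\in(h_1,\hi)$. In both cases \eqref{eq:ladder} holds, and $p_1h_0+(1-p_1)h_1$ is arbitrarily close to $\WEL$.
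\end{proof}

\section{Conclusions}

Under full support, independence of signals costs the seller nothing when there are two bidders. With more bidders it can cost up to half of her revenue, and no more. Under full support this guarantee does not depend on which undominated equilibrium is played. Three questions remain open. We have not found the worst-case ratio for a fixed $N\ge3$. Our criterion describes when the supremum equals $\WEL$, but for its attainment we have only sufficient conditions. Finally, we have no closed formula for $\PP(\lambda)$ when it is below $\WEL$.

\appendix

\section{Proofs in Section~\ref{sec:full}}\label{app:full}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Suppose first that $z$ is not an atom of $y_i$, and let bidder $i$ replace $b_i$ by $\min\{b_i,z\}$. Her outcome is unchanged when $y_i<z$, and she loses when $y_i>z$. Since $P=y_i$ whenever she wins, optimality gives $\E[v_i-P;I=i,P>z]\ge0$. Hence
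\[
\E[(P-z)^+;I=i]\le\E[v_i-z;I=i,P>z]\le\E[(v_i-z)^+;I=i].
\]
The two outer expressions are continuous in $z$, so the inequality holds for all $z\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We prove the two directions in turn.

\xhdr{Necessity}
Take a sequence of private private equilibria with revenue tending to $\WEL$. In the $n$th, the bids $b_i$ are independent. Let $H_n$ be the average of their distribution functions and $\beta_n$ its quantile function. With fresh independent uniform variables $\xi_i$, put
\[
U_i^n=H_n(b_i-)+\xi_i\bigl(H_n(b_i)-H_n(b_i-)\bigr).
\]
These ranks are independent and the average of their laws is uniform, so each has density at most $N$. Also $b_i=\beta_n(U^n_i)$ almost surely. Awarding the item to the highest rank implements uniform tie-breaking, and the price is $\beta_n(\secmax U^n)$. The laws of $v$ on the events $\{I=i\}$ form a split.

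Pass to a subsequence along which the measures $p_i\lambda_i$ converge, $U^n$ converges in law to some $U$, and $\beta_n$ converges in $L^1$ to a nondecreasing $\beta$. The last is possible by Helly's theorem. The coordinates of $U$ are independent with densities at most $N$. Since $\secmax U^n$ has density at most $N^2$,
\[
\E\bigl|\beta_n(\secmax U^n)-\beta(\secmax U^n)\bigr|\to0 .
\]
The map $u\mapsto(\arg\max u,\beta(\secmax u))$ is continuous almost everywhere. So the winner and price converge in law to those generated by $(U,\beta)$.

Revenue plus the bidders' nonnegative surpluses equals welfare, which is at most $\WEL$. Therefore the limiting split is efficient and every surplus tends to zero. In the limit, $\E[P;I=i]=p_im_i$. The inequalities of Lemma~\ref{lem:cap} also pass to the limit, so the split is priceable.

\xhdr{Sufficiency}
Clip $\beta$ to $[\lo,\hi]$, and let a tilde denote subtraction of $\lo$. Draw $U$. Given $I=i$ and $P$, draw $v_i$ from a coupling with conditional mean $P$ and marginal as under $\lambda_i$. Then draw $v_{-i}$ from $\lambda_i(\cdot\mid v_i)$. This gives $v\sim\lambda$.

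If $v_i=\lo$ under $\lambda_i$, all values equal $\lo$. If $v_i>\lo$, full support and efficiency imply that $\lambda_i$ gives positive probability to the profile with this $v_i$ and all other values $\lo$. As $V$ is finite, there is $c\in(0,1)$ with $\E_i[\tilde v_j\mid v_i]\le(1-c)\tilde v_i$ for all $j\ne i$. Thus the winner's shifted posterior mean is $\tilde P$, and each loser's is at most $(1-c)\tilde P$.

Fix $0<\eps\le c/3$, and put $B=\tilde\beta(\max_jU_j)\in[\tilde P,1]$. Given $(U,v)$, mark the outcome with probability $\eps B$. If it is marked, redraw $v$ from its law conditional on being marked, independently of $U$. This changes neither the law of $U$ nor that of $v$. The profile $(\hi,\dots,\hi)$ originally occurs only when $\tilde P>0$, so it has positive probability in the redraw.

Bidder $i$ observes $U_i$ and bids $\lo+(1-2\eps+\eps U_i)\tilde\beta(U_i)$. If $B=0$, all bids and values equal $\lo$, and \eqref{eq:test} holds. If $B>0$, bidder $I$ has the unique highest bid. Her shifted posterior mean is at least $(1-\eps)\tilde P$, which is at least the shifted price. A loser's shifted posterior mean is at most
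\[
(1-c)\tilde P+\eps B\le(1-2\eps)B,
\]
which is at most the shifted winning bid. So \eqref{eq:test} holds again. A type who bids above $\lo$ knows that $B>0$, so she considers $\hi$ possible and does not overbid. Revenue is at least $\E[P]-2\eps=\WEL-2\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
We first describe a family of rank profiles, and then select one of them.

\xhdr{Ranks from shares}
Let $\theta_1,\dots,\theta_N$ be nonnegative step functions on $(0,1]$ that sum to one. Draw independent ranks with distribution functions
\[
F_i(u)=\exp\Bigl(-\int_u^1\frac{\theta_i(r)}{r}\dd r\Bigr),\qquad F_i(0)=F_i(0+).
\]
Their only possible atom is zero, and $\prod_iF_i(u)=u$. So the maximum is almost surely positive and unique. The event that $i$ wins with rank $u$ has density $F_i'(u)\prod_{j\ne i}F_j(u)=\theta_i(u)$. Given that event, $Y_i\le z$ has probability $\prod_{j\ne i}F_j(z)/F_j(u)$ for $0<z\le u$. Hence $\Pr[I=i]=\int_0^1\theta_i$, and
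\begin{equation}\label{eq:rank}
\Pr[I=i,Y_i>z]=\int_z^1\theta_i(u)\Bigl[1-\exp\Bigl(-\int_z^u\frac{1-\theta_i(r)}{r}\dd r\Bigr)\Bigr]\dd u .
\end{equation}

\xhdr{The family}
For $\alpha\in[0,1/2]^A$, put $\tau=1-\sum_{i\in A}p_i(\alpha_i+1/10)\ge2/5$. Say that $i$ \emph{owns} an interval if $\theta_i=1$ there. Fill $(0,1]$ from left to right as follows.
\begin{enumerate}
\item If $1\notin A$, bidder~1 owns $(0,p_1]$.
\item On the rest of $(0,\tau]$, the bidders in $A$ have constant shares proportional to $p_i(9/10-\alpha_i)$.
\item Each $i\in A$ owns a \emph{first block} of length $p_i/10$, in increasing order of $p_i$.
\item Each $i\in A$ owns a \emph{second block} of length $p_i\alpha_i$, in the same order.
\end{enumerate}
Then $\int_0^1\theta_i=p_i$ for all $i$. If $1\in A$, all shares are positive near zero, so $F_i(0)=0<F_i(u)$ for $u>0$. If $1\notin A$, then $U_1\in(0,p_1]$ and every other rank lies in $\{0\}\cup(p_1,1]$, almost surely. This proves the last two assertions.

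Let $g_i=\Pr[Y_i>\tau\mid I=i]$. If $\alpha_i=0$, only $i$'s first block contributes to \eqref{eq:rank} at $z=\tau$. The first blocks before it have total length at most $q_A/10$, so
\[
g_i\le\frac1{10}\cdot\frac{q_A/10}{2/5}=\frac{q_A}{40}.
\]
If $\alpha_i=1/2$, her second block carries half of her winning probability. It follows the other bidders' first blocks, whose total length is at least $q_A/10$. So
\[
g_i\ge\tfrac12\bigl(1-e^{-q_A/10}\bigr)\ge\frac{q_A}{22}.
\]

\xhdr{Selecting the parameters}
Put $\eta=q_AL/720$ and $\beta(u)=a+\eta u+L\,\one\{u>\tau\}$. For $i\in A$ we have $q_AL/36\le m_i-a\le2q_AL/45$. This gives $|\beta(u)-m_i|\le L$. Define
\[
\phi_i(\alpha)=\E[\beta(Y_i)\mid I=i]-m_i=a-m_i+Lg_i+\eta\,\E[Y_i\mid I=i].
\]
The shares vary continuously in $L^1$ with $\alpha$, so $\phi$ is continuous by \eqref{eq:rank} and dominated convergence. When $\alpha_i=0$, we have $\phi_i\le q_AL(-\frac1{36}+\frac1{40}+\frac1{720})<0$. When $\alpha_i=1/2$, we have $\phi_i\ge q_AL(-\frac2{45}+\frac1{22})>0$. The Poincar\'e--Miranda theorem states that a continuous map on a box has a zero if each component takes opposite signs on the corresponding pair of opposite faces. A zero of $\phi$ gives the required ranks.
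\end{proof}

\section{Proofs in Section~\ref{sec:guarantee}}\label{app:guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The bound $\GEN(\lambda)\le\min\{\WEL,\kappa\}$ follows from Lemma~\ref{lem:cap} at $z=0$ and from no overbidding.

\xhdr{The bound on $t^*$}
Let $M=\max_iv_i$, $t=1-\sqrt{1-\WEL}$ and $S=\E[M;M\ge t]$. If $t=0$ or $t=1$, then $M=t$ almost surely and any efficient split suffices. Otherwise, $\Pr[M\ge t]\ge S$ gives $\WEL\le S+t(1-S)$. Thus $(1-t)^2\ge(1-t)(1-S)$, so $S\ge t$. Equivalently,
\[
C:=\E(M-t)^+\ge t\Pr[M<t].
\]
When $M\ge t$, select a highest-value bidder. Let $C_i$ be the contribution to $C$ of the event that $i$ is selected in this way. When $M<t$, select $i$ with probability $C_i/C$; this case has probability zero if $C=0$. The second case lowers $p_i\E_i[v_i-t]$ from $C_i$ by at most $t\Pr[M<t]\,C_i/C\le C_i$. Hence $m_i\ge t$ whenever $p_i>0$, and $t^*\ge t$. Finally, $\WEL=2t-t^2\le2t$.

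\xhdr{Implementing $\min\{t^*,\kappa\}$}
Let $\mu=\max_i\E[v_i]$. Always selecting a bidder with mean $\mu$ shows that $t^*\ge\mu$. Fix $\eps>0$.

If $t^*=\mu$, reveal nothing. A bidder with mean $\mu$ bids $\mu$. Another bidder, whose highest possible value is at least $\kappa$, bids $(\min\{\mu,\kappa\}-\eps)^+$. The rest bid zero. Condition \eqref{eq:test} holds and nobody overbids.

If $t^*>\mu$, take an optimal split. At least two bidders have $p_i>0$; call such bidders active. Give active bidders independent ranks with distribution functions $u^{p_i}$, and give the others rank zero. When $i$ has the highest rank, draw $v\sim\lambda_i$. Since $i$ wins with probability $\int_0^1p_iu^{p_i-1}u^{1-p_i}\dd u=p_i$, the prior is respected. Active bidders bid $\beta(U_i)$, where $\beta$ is strictly increasing with values in $(\max\{\mu,t^*-\eps\},t^*)$. The others bid zero.

Fix bidder $i$'s rank $u$, and condition on the highest rival rank $Y_i=y$. If $y<u$, her expected value is $m_i\ge t^*>\beta(y)$. If $y>u$, rival $j$ holds that rank with probability $p_j/(1-p_i)$, whatever $y$ is. Her expected value is then
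\[
\E[v_i\mid I\ne i]\le\E[v_i]\le\mu<\beta(y).
\]
The first inequality holds because either $p_i=0$ or $m_i>\E[v_i]$. Thus she wins exactly at those prices at which winning is profitable. Each active type wins with positive probability and then has mean value above her bid, so she does not overbid. Revenue exceeds $t^*-\eps$.

\xhdr{Correlated signals under full support}
Announce publicly the bidder $i$ selected by the uniform split. She bids $\hi$, and everyone else bids $m_i<\hi$. Condition \eqref{eq:test} holds, every posterior contains $(\hi,\dots,\hi)$, and revenue is $\WEL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Put $t=1-\sqrt{1-w}$ and $V=\{0,t,1\}$. Fix a small $c>0$ and let $\delta=c^4$. Values are independent. Bidder~1 has value $1$ with probability $t(1-\delta)$ and value $t$ with probability $\delta$. Each of $n$ \emph{small} bidders has value $1$ with probability $\delta/(2n)$ and value $t$ with probability $\delta/2$. All remaining mass is at zero. Letting $n\to\infty$ and then $c\to0$, we get $\WEL\to t+(1-t)t=w$. It suffices to show that $\PP(\lambda)\le t+4c$.

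In any equilibrium, Lemma~\ref{lem:cap} at $z=0$ shows that bidder~1 pays at most $\E[v_1]=t$ in expectation, and that each small bidder pays at most $\delta$. At $z=t$, it gives $\E[(P-t)^+;I\ne1]\le\delta$. With $z_0=t+c$, Markov's inequality yields
\begin{equation}\label{eq:small}
\Pr[I\ne1,\ P>z_0]\le c^3 .
\end{equation}

Suppose that some private private equilibrium has $\E[P]>t+4c$. Since $P\le1$, we have $\Pr[P>z_0]>3c$. The small bidders together pay more than $4c$. So, by \eqref{eq:small}, the event
\[
D=\{I\ne1,\ c<P\le z_0\}
\]
has probability greater than $4c-c-c^3>2c$. On $D$ we have $b_1\le z_0$. Hence $\Pr[b_1\le z_0]>2c$.

For a set $J$ of small bidders, let $\pi(J)$ be the probability that some member bids above $z_0$. Let $J^c$ be the set of the other small bidders. If $b_1\le z_0$ and both sets contain a bid above $z_0$, the event in \eqref{eq:small} occurs. Independence of bids therefore gives
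\begin{equation}\label{eq:product}
\pi(J)\,\pi(J^c)\le c^2/2 .
\end{equation}
A price above $z_0$ requires a small bidder to bid above $z_0$, so also $\pi(J)+\pi(J^c)>3c$.

If $\pi(\{j\})<c$ for every $j$, adding bidders one at a time produces a set with $c\le\pi(J)<2c$. Then $\pi(J^c)>c$, contradicting \eqref{eq:product}. So some $j$ has $\pi(\{j\})\ge c$, and \eqref{eq:product} gives $\pi(\{j\}^c)\le c/2$.

On $D$ we have $y_j\ge P>c$ and $b_1\le z_0$. Consequently $\Pr[c<y_j\le z_0]\ge\Pr[D]-c/2>c$. This event is independent of $\{b_j>z_0\}$. When both occur, $j$ wins and pays more than $c$. Her expected payment thus exceeds $c^3>\delta$, a contradiction.
\end{proof}

\section{Proofs in Section~\ref{sec:unique}}\label{app:unique}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
We construct the signals, couple them to values, and then determine the equilibria.

\xhdr{Signals}
Draw the signals independently. With probability $\delta$, a bidder receives a \emph{rare} signal, uniform on $(\lo,\hi)\setminus\{h_0,\dots,h_N\}$. Otherwise she receives a \emph{regular} signal. Bidder~1's regular signal is $h_1$. For $k\ge2$, it is $h_k$ with probability $r_k$ and $h_0$ otherwise. Let $K$ be a bidder with the highest signal, chosen uniformly in a tie.

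The probabilities $\Pr[K=k]$ are polynomials in $(r,\delta)$. At $\delta=0$ they equal $r_k\prod_{l>k}(1-r_l)$ for $k\ge2$. These equal $p_k$ when $r_k=p_k/(p_1+\dots+p_k)\in(0,1)$, and the Jacobian in $r$ is triangular with nonzero diagonal. By the implicit function theorem, for all small $\delta>0$ we can choose $r$ so that $\Pr[K=k]=p_k$ for every $k$.

\xhdr{Values}
Let $R$ be the event that some signal is rare. On $R$, draw $Z$ uniformly from $(\lo,\hi)$, and set $v_j=\hi$ if $Z\le s_j$ and $v_j=\lo$ otherwise. Then
\begin{equation}\label{eq:private}
x_j(s)=s_j\quad\text{for all $j$, on }R,
\end{equation}
and every bidder with the highest signal has the highest value.

Let $\nu_k(v)$ be the probability of $v$ jointly with $R$ and $K=k$. This measure has mass at most $N\delta$, and it is supported on profiles to which $\lambda_k$ gives positive probability. So $p_k\lambda_k-\nu_k$ is a nonnegative measure for small $\delta$. Its mass is $\Pr[R^c,K=k]$. On that event, draw $v$ from its normalization. Thus $v\sim\lambda$.

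Off $R$ the highest signal is unique, and $\secmax(s)\le h_{K-1}$. As $\delta\to0$, the normalized measures converge to the $\lambda_k$. For small $\delta$, \eqref{eq:ladder} therefore gives
\begin{equation}\label{eq:regular}
x_K(s)>\secmax(s)\qquad\text{and}\qquad x_j(s)<s_j\quad(j\ne K),\qquad\text{off }R.
\end{equation}

\xhdr{Existence}
By \eqref{eq:private} and \eqref{eq:regular}, bidding one's signal satisfies \eqref{eq:test}. Each type assigns positive probability to the event that all her rivals are rare. On that event her posterior mean is her signal, and the highest rival bid has positive density on $(\lo,\hi)$. Every other bid is thus strictly worse. She also considers the value $\hi$ possible, so she does not overbid. The equilibrium is strict, and hence undominated.

If the split is efficient, so is the allocation, both on and off $R$. Off $R$, the price is $h_0$ when bidder~1 wins and at least $h_1$ otherwise. This gives the revenue bound for small $\delta$.

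\xhdr{Uniqueness}
Take any undominated equilibrium. By \eqref{eq:private}, a rare type has a private value, so bidding her signal weakly dominates every other bid. Rare types therefore bid their signals.

We first show that no regular type bids above her signal, by upward induction on its level $h$. Compare a bid $b>h$ with the bid $h$. The outcomes differ only if $h\le y_i\le b$, and the higher bid gains $x_i(s)-y_i$ times the increase in the probability of winning. On $R$, and off $R$ when $i\ne K$, we have $x_i(s)\le h\le y_i$. Off $R$ when $i=K$, all rivals have lower signals, so $y_i<h$ by induction and the outcomes agree. The gain is thus never positive. It is negative when all rivals are rare and $h<y_i<\min\{b,\hi\}$, which has positive probability. So $b$ is not a best response.

We next show that no regular type bids below her signal, by downward induction on $h$. Compare $b<h$ with $h$. The outcomes differ only if $b\le y_i\le h$. On $R$ we have $x_i(s)=h\ge y_i$. Off $R$ when $i=K$, the previous paragraph gives $y_i\le\secmax(s)<x_i(s)$. Off $R$ when $i\ne K$, a rival has a higher signal and bids it by induction, so the outcomes agree. Raising the bid to $h$ therefore never hurts. It strictly helps when all rivals are rare and $\max\{b,\lo\}<y_i<h$. Hence every type bids her signal.
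\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:secure}]
For a distribution $\nu$, put $f(\nu)=\max_i\E_\nu[v_i]$. Full support gives $\lo<f(\lambda)<\hi$. Say that bidder~1 attains $f(\lambda)$. Select bidder~2 at the profile where her value is $\hi$ and all others are $\lo$, and select bidder~1 elsewhere. Both conditional means exceed $f(\lambda)$, so $t^*>f(\lambda)$. Fix $t\in(f(\lambda),t^*)$.

Let $\rho_k$ be the product distribution on $\{\lo,\hi\}^N$ under which $v_k$ has mean $t$ and every other coordinate has mean $f(\lambda)$. For small $\gamma>0$,
\[
\lambda'=\frac1{1-\gamma}\Bigl(\lambda-\frac\gamma N\sum_k\rho_k\Bigr)
\]
is a distribution with $f(\lambda')<t$. Apply to $\lambda'$ the selection probabilities $p_i\lambda_i(v)/\lambda(v)$ of a split attaining $t^*$. By continuity, for small $\gamma$ this writes $\lambda'=\sum_iq_i\mu_i$ with $f(\mu_i)>t$, where we keep only the terms with $q_i>0$.

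Choose $\alpha_i\in(0,1)$ so that $\mu_i'=\lambda'+\alpha_i(\mu_i-\lambda')$ satisfies $f(\mu_i')=t$. Then $\lambda'$ is the mixture of the $\mu_i'$ with weights proportional to $q_i/\alpha_i$. So $\lambda$ is a mixture of the $\mu_i'$ and the $\rho_k$. Assign each $\mu_i'$ to a bidder attaining $f(\mu_i')$, and assign $\rho_k$ to bidder $k$. In every component assigned to $k$, her mean is $t$ and the other means are at most $t$. The component $\rho_k$ makes these inequalities strict and supplies the required support.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
In the efficient strict equilibrium, strategies are pure and ties have probability zero. The winner's value is at least $1/2$ and the loser's is zero. By strictness, every type with a positive bid wins with positive probability.

Divide by three the bid of every type that loses with positive probability. Almost surely the winner is unchanged and the new price is at most $1/3$. So \eqref{eq:test} holds. Nobody overbids, since bids have only been lowered.

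An unchanged bid is undominated, being a unique best response in the original equilibrium. Consider a type whose bid was lowered to $b\in(0,1/3]$. Let her rival bid uniformly on $(0,b)$ at the signals she originally beats, and uniformly on $(b,\hi)$ at the other signals. Both sets of signals have positive probability. Her value is at least $1/2$ on the first and zero on the second. So $b$ is her unique best response to this strategy, and it is undominated.
\end{proof}

\end{document}
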